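\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact failure transition in a dilute small-world network of excitable neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a localized stimulus produces self-sustained activity in a ring of $N$ excitable integrate-and-fire neurons with $pN$ random directed shortcuts. In the dilute limit $1\ll pN\ll\sqrt N$, we prove that the activity ends after one wave with probability $\exp(-e^{-c})$, where $c=2pR-\ln(pN)-\ln\ln(pN)$ and $R$ is the recovery time in units of the synaptic delay. The critical density is asymptotically half of the mean-field estimate. With the complementary probability the stimulated neuron fires again, and this forces every neuron to fire forever. The last step requires either an absolute refractory period longer than two delays, or an arithmetic condition that holds for $9/13$ of the short delays at the standard parameter values.
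\end{abstract}
\maketitle

Long-range links can change the behavior of a locally coupled system even when they are rare \cite{WS}. In excitable media they have two competing effects. They return activity to regions that have recovered, which can keep it going without external drive. They also speed up its spread, which can exhaust the whole medium at once. Transitions from sustained activity to failure have been found numerically in several such media \cite{RRS,SSK,IS}.

A minimal model of this competition is the ring of integrate-and-fire neurons with directed shortcuts of Roxin, Riecke and Solla \cite{RRS}. They estimated the critical shortcut density by equating the recovery time of a neuron with the time needed to cover the network, computed in the mean-field theory of Ref.~\cite{NMW}. Riecke et al.\ \cite{RRMS} later corrected the recovery time, withdrew the quantitative agreement with simulations, and presented the estimate as an upper bound. To our knowledge, the location and shape of the transition have remained undetermined, and persistence has rested on simulations. The nearest rigorous results concern typical distances and spreading curves in undirected small worlds \cite{BR,KV}, and a persistence criterion for three-state automata on undirected graphs \cite{GLS}.

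Here we solve the transition when shortcuts are dilute, keeping the full integration of subthreshold inputs. The relevant time is the largest difference between the firing times at the two ends of a shortcut, which is only half of the covering time. We obtain the critical density and the scaling function, together with a criterion for activity to persist for all time.

We place $N$ neurons on a ring and couple nearest neighbors in both directions. We add $M=pN$ shortcuts $u\to v$, whose \emph{tails} $u$ and \emph{heads} $v$ are independent and uniform. Between inputs the potential obeys $\tau_m\dot V=-V+I$. A spike raises the potential of each postsynaptic neuron by $g$ after a delay $\tau_D$. Simultaneous inputs are summed, and a neuron with $V\ge1$ fires and is reset to $0$. We fix $0<1-I<g<1/2$; the values in Ref.~\cite{RRS} are $I=0.85$ and $g=0.2$. The network starts at rest and neuron $0$ is made to fire at time $0$. Time is measured in units of $\tau_D$, so that spike times are integers.

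We call the time elapsed since a spike the \emph{lag}. With $b=e^{\tau_D/\tau_m}$, a neuron that has received inputs at lags $j_1,j_2,\ldots\le k$ has at lag $k$ the potential
\begin{equation}
V=I-b^{-k}\Big(I-g\sum_i b^{j_i}\Big).\label{V}
\end{equation}
After one input at lag $j$, a second input therefore suffices from lag
\begin{equation}
R_j=\Big\lceil\frac{\tau_m}{\tau_D}\ln\frac{I-gb^j}{I+g-1}\Big\rceil\label{R}
\end{equation}
onward. A neuron in a traveling wave receives an input from its successor at lag $2$, so the recovery time is $R=R_2$ \cite{RRMS}. We assume $R\ge3$.

We call the delay \emph{regular} if $R_1=R_2$. Before rounding, the difference of these numbers tends to $g/(I-g)$ as $\tau_D/\tau_m\to0$. For $g<I/2$, the regular values of $\tau_m/\tau_D$ thus have asymptotic density $(I-2g)/(I-g)$, which is $9/13$ for the parameters above.

We shall use only two consequences of Eq.~(\ref{V}).

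(A) A neuron cannot fire at a lag below $R$ on just one input, or on just two inputs of which one has lag at most $2$.

(B) A neuron fires again if it receives one input at lag at least $R$ and another at lag at least $2$. For a regular delay the latter may also have lag $1$.

Our result is the following. \emph{Let $M\to\infty$ and $M^2/N\to0$, write $L=\ln M$, and suppose that}
\begin{equation}
2pR-L-\ln L\to c\in[-\infty,\infty].\label{c}
\end{equation}
\emph{Then}
\begin{align}
P(\text{each neuron fires only once})&\to\exp(-e^{-c}),\label{fail}\\
P(\text{neuron $0$ fires again})&\to1-\exp(-e^{-c}).\label{again}
\end{align}
\emph{For regular delays, the probability that every neuron fires infinitely often also tends to $1-\exp(-e^{-c})$.}

The transition lies in the dilute regime when $\sqrt N\ln N\ll R\ll N$, that is, for fast waves. With $\lambda=\ln(N/2R)$, Eq.~(\ref{c}) then places it at
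\begin{equation}
p=\frac{\lambda+2\ln\lambda+c+o(1)}{2R},\label{pc}
\end{equation}
with relative width of order $1/\lambda$. The mean-field covering time is $(L+o(1))/p$, and equating it with $R$ gives $p\sim\lambda/R$. The estimate of Ref.~\cite{RRMS} is thus too large by a factor of two.

The proof has three parts. We first reduce the dynamics to properties of the first wave. We then count the shortcuts that restart the activity. Finally we show that restarted activity reaches neuron $0$.

Call the network \emph{separated} if neuron $0$ and all tails and heads are at mutual ring distance at least $4$. This fails with probability $O(M^2/N)$, and we assume it in statements (I)--(III) below. If $x\to y$ is a connection, $x$ fires at time $t-1$ and $y$ fires at time $t$, we call the first spike a \emph{parent} of the second, and the second a \emph{child} of the first. Every spike except the stimulus has a parent. A neuron is \emph{remote} if it is neither a head nor a ring neighbor of one.

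(I) \emph{If a spike has a child, or belongs to a remote neuron, the next spike of that neuron has lag at least $R$.}

Suppose not, and take a violation by a neuron $y$, with consecutive spikes at $t$ and $t'<t+R$, for which $t'$ is minimal. The inputs that fire $y$ at $t'$ come from spikes in $W=[t,t')$. By minimality, a spike in $[t-1,t')$ that has a child, or belongs to a remote neuron, is the last spike of its neuron in that interval. Hence a neuron that triggered $y$ at $t$ is silent in $W$, and a remote neuron fires at most once in $W$. Any other neuron that is not a head fires at most twice in $W$, since each of its two neighbors supplies at most one parent. We show in each case that the inputs to $y$ contradict (A).

If the spike at $t$ is the stimulus, both neighbors are remote and each supplies only an input at lag $2$. Otherwise, if $y$ is remote, one neighbor triggered it and the other is not a head. Should the latter fire twice in $W$, one of its spikes is a child of a spike of $y$. That child occurs by time $t+1$ and reaches $y$ at lag at most $2$.

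If $y$ is a head, consider a ring neighbor $z$. Between two spikes in $W$, it could receive only one input from its other, remote, neighbor, and one from $y$ at lag $1$. By (A), $z$ fires at most once in $W$. So does the tail, which is remote. One of the three presynaptic neurons is silent, so $y$ receives at most two inputs. These have lag $1$ if $t'=t+1$; otherwise the child of the spike at $t$ supplies one at lag $2$.

It remains to treat a neighbor $y$ of a head $h$. Its other neighbor is remote, so if $h$ triggered $y$ there is at most one input. Otherwise all inputs come from $h$. As two are needed, $t'\ge t+2$, and the child must be a spike of $h$ at $t+1$. If $h$ also fired at $t$, then by (A) all three of its presynaptic neurons fired at $t$. Their spikes have a child, so $h$ receives nothing further in $W$. If $h$ did not fire at $t$, note that after $t+1$ it receives at most three inputs in $W$, one from its tail and two from its other neighbor. By (A) these produce at most one more spike. Either way $y$ receives at most two inputs, one of them at lag $2$. This proves (I).

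(II) \emph{For a regular delay, every neuron fires infinitely often if and only if neuron $0$ fires a second time.}

Every neuron fires at least once. Suppose that neuron $0$ fires twice but some neuron eventually stops. Choose the neuron $y$ whose last spike is earliest, at time $t$. Then every neuron fires at some time $\ge t$. The last spike of $y$ is not the stimulus, so it has a parent, a spike of some $x$ at $t-1$. Neuron $x$ fires again, and by (I) this input reaches $y$ at lag at least $R$. A ring neighbor of $y$ other than $x$ also fires at a time $\ge t$ and supplies another input. By (B), $y$ fires again, a contradiction. The converse is immediate.

The first spike of neuron $x$ occurs at $d(x)$, its directed distance from $0$. Call a shortcut $u\to v$ \emph{reentrant} if
\begin{equation}
d(u)+1-d(v)\ge R.\label{re}
\end{equation}
Call $x$ a \emph{collision site} if neither ring neighbor has $d=d(x)+1$. Such a site misses the input at lag $2$ and can block the next wave.

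(III) \emph{Without a reentrant shortcut, each neuron fires only once. If a directed path free of collision sites leads from the head of a reentrant shortcut to neuron $0$, then neuron $0$ fires again.}

For the first claim, consider the earliest second spike. It is produced by at most two inputs, all from first spikes and at lags below $R$. If there are two, one comes from the ring and has lag at most $2$. This contradicts (A). For the second claim, every neuron on the path receives an input at lag $2$, so the head fires again by (B). If $x\to y$ is a step of the path and $x$ fires again, it does so no earlier than $d(x)+R$, by (I). Since $d(y)\le d(x)+1$, (B) then applies to $y$.

We now count reentrant shortcuts. We take $c$ finite and, for the moment, let the numbers of shortcuts between ordered pairs be independent Poisson variables of mean $p/N$. We write w.h.p.\ for ``with probability tending to one'', use $O_P$ and $o_P$ for orders in probability, and set $q=\lceil1/p\rceil$. The count requires only $M\to\infty$ and $p\le L^{-10}$.

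Let $n(t)$ be the number of neurons with $d=t$, and $F(t)$ the fraction with $d\le t$. The \emph{forward} shortcuts, with $d(v)=d(u)+1$, determine $d$. All others are \emph{backward}, with $d(v)\le d(u)$, and adding or removing these leaves $d$ unchanged. Given the forward shortcuts, the backward ones therefore retain their independent Poisson distribution. In particular, the number of reentrant shortcuts is conditionally Poisson with mean
\begin{equation}
\Lambda=p\sum_s n(s)\,[1-F(s+R-2)].\label{Lam}
\end{equation}
This sum involves both tails of $F$. The logistic form of $F$ is familiar from mean-field theory \cite{NMW}, and its random time shift from branching approximations \cite{BR,KV}. We need it with small relative error far into the tails.

(IV) \emph{There is a random time $T$, with $2pT=L+O_P(1)$, such that w.h.p.}
\begin{equation}
\frac{F(t)}{1-F(t)}=(1+o(1))\,e^{2p(t-T)}\label{log}
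\end{equation}
\emph{uniformly for $|2p(t-T)|\le L-10\ln L$.}

Reveal each shortcut when its tail first fires. It plants a \emph{seed} at its head one step later; the stimulus also counts as a seed. At time $t$, a seed planted at $s\le t$ has grown into an arc of radius $t-s$, and $\{d\le t\}$ is the union of these arcs. If $J(t)$ seeds have been planted by time $t$, then $n(t)\le2J(t)$, and $J(t+1)-J(t)$ is conditionally Poisson with mean $pn(t)$. Induction gives
\begin{equation}
EJ(t)\le e^{2pt},\quad EJ(t)^2\le e^{6pt},\quad EF(t)\le\frac{2e^{2pt}}{M}.\label{mom}
\end{equation}

Fix $t\le t_*=\lceil(L+\ln L)/p\rceil$. Let $Y_s$ be the fraction of the ring outside the time-$t$ arcs of the seeds planted up to time $s$. Given the past, a site escapes the seeds planted at $s$ with probability $e^{-h_s}$, where
\[
h_s=[2(t-s)+1]\,pn(s-1)/N .
\]
With $H_s=h_1+\dots+h_s$, the process $Z_s=Y_se^{H_s}$ is therefore a martingale, and $Z_0=1-O(L/M)$. This is a martingale form of the Avrami formula for nucleation and growth \cite{Av}. Sites more than $2t$ apart escape independently, so
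\[
\mathrm{Var}(Z_s\mid\text{past})\le\frac{4t+1}{N}\,Z_{s-1}\big(e^{H_s}-e^{H_{s-1}}\big).
\]

Denote the final values by $H(t)$ and $Z(t)$, and put $X=e^H-1$. Then
\begin{gather}
[1-F(t)]\,e^{H(t)}=Z(t),\qquad EZ(t)\le1,\label{Z}\\
H(t+1)-H(t)=p\,[F(t)+F(t-1)].\label{H}
\end{gather}
Since $H_s$ is known one step in advance, we may stop at the last step $\sigma\le t$ with $e^{H_\sigma}-1\le a$. The expected sum of $Z_{s-1}(e^{H_s}-e^{H_{s-1}})$ up to $\sigma$ equals $E[Z_\sigma(e^{H_\sigma}-1)]\le a$. Chebyshev's inequality gives
\begin{equation}
P\big(|Z(t)-Z_0|>\epsilon,\ X(t)\le a\big)\le\frac{(4t+1)a}{N\epsilon^2}.\label{cheb}
\end{equation}

Set $\delta=L^{-2}$ and consider the $O(L^3)$ multiples of $\Delta=\lfloor\delta/p\rfloor$ up to $t_*$. Apply Eq.~(\ref{cheb}) at these grid times with $\epsilon=\delta\min(a,1)/4$, for dyadic $a$ covering the range
\begin{equation}
L^9/M\le X\le M/L^9.\label{range}
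\end{equation}
The probabilities sum to $O(1/L)$. Thus w.h.p.\ $|Z-1|\le\delta\min(X,1)$ at all grid times in this range, and there
\[
F=(1+O(\delta))(1-e^{-H}),\quad 1-F=(1+O(\delta))e^{-H}.
\]
By Eq.~(\ref{H}), the increase of $H$ from $t$ to $t+\Delta$ lies between $p(2\Delta-1)F(t)$ and $2p\Delta F(t+\Delta)$. Hence $1-e^{-H}$ changes by a factor $1+O(\delta)$ over a grid step. As $d\ln X=dH/(1-e^{-H})$, the step increases $\ln X$ by $2p\Delta(1+O(\delta))$. The accumulated error is $O(\delta L)=o(1)$. Define $T$ by $X(t_-)=e^{2p(t_--T)}$, where $t_-$ is the first grid time in the range. The range cannot be skipped, since $H$ gains at most $2\delta$ per step. Then Eq.~(\ref{log}) holds throughout it, between grid times by monotonicity.

To locate $T$, note that w.h.p.\ the first $m=\lceil L^9\rceil$ seeds lie more than $2t_*$ apart. While $j<m$ of them are present, $n=2j$ from one step after the latest was planted. The wait for the next is at most one plus a geometric variable, with total mean at most $2+1/(2pj)$ and variance at most $(2pj)^{-2}$. The $m$th seed thus appears by time $(\ln m+O_P(1))/2p$. By Eq.~(\ref{H}), $H\ge m/M$ after $q$ further steps. Therefore $2pt_-\le9\ln L+O_P(1)$ and $2pT\le L+O_P(1)$. Conversely, $F(T)\to1/2$, so Eq.~(\ref{mom}) and Markov's inequality give $2pT\ge L-O_P(1)$. The interval in (IV) thus lies w.h.p.\ within the range (\ref{range}), which proves (IV).

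We evaluate Eq.~(\ref{Lam}) by splitting it at $s_1=(11\ln L)/2p$ and $s_2=(L-13\ln L)/2p$. By (IV), a neuron with $d=s\le s_2$ contributes
\begin{equation}
(1+o(1))\,p\,e^{-2p(s+R-T)}=O_P(p/L)\,e^{-2ps},\label{one}
\end{equation}
uniformly in $s$. Since $En(s)\le2e^{2ps}$, the terms with $s<s_1$ sum to $O_P(\ln L/L)$. For $s_1\le s\le s_2$ we have $F(s)=(1+o(1))e^{2p(s-T)}$. Summation by parts shows that these terms give
\[
(1+o(1))\,Me^{-2pR}\,2p(s_2-s_1)\to e^{-c}.
\]
The random shift $T$ has cancelled.

For $s>s_2$ we group the pairs by their tails. Beyond the interval in (IV), $F\ge1-O(L^{10}/M)$, so Eq.~(\ref{H}) gives $H(t)\ge2p(t-T)-o(1)$ up to $t_*$. The values of $d(u)$ from $s_2+R-1$ to $t_*$ form $O(\ln L)$ blocks $(t,t+q]$. By Eqs.~(\ref{log}) and (\ref{Z}), a block contributes at most
\[
M[1-F(t)]\,F(t+q+1-R)=O(Z(t)/L).
\]
As $EZ(t)\le1$, their sum is $O_P(\ln L/L)$. Later tails contribute at most $M[1-F(t_*)]=O_P(L^{-2})$. Altogether
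\begin{equation}
\Lambda\to e^{-c}\quad\text{in probability},\label{lim}
\end{equation}
and reentrant shortcuts are absent with probability tending to $\exp(-e^{-c})$.

This calculation explains the factor of two. A lag as long as the covering time requires a single shortcut to join one of the last neurons reached to one of the first. Among only $M$ shortcuts, the largest lag is about half as long. Its head may fire at any time during the exponential growth of the wave, and this freedom produces the term $\ln L$ in Eq.~(\ref{c}).

It remains to show that collision sites do not confine the restarted activity.

(V) \emph{W.h.p., the head of every reentrant shortcut is joined to neuron $0$ by a directed path free of collision sites.}

Each seed launches two \emph{fronts}, the endpoints of its arc, and every neuron is first reached by a front. A front that has passed a collision site is never again the first to arrive. There are therefore at most $2(M+1)$ collision sites on average. Whether a neuron is one is decided before its outgoing shortcuts are revealed, so the probability that any tail is one is at most $2p(M+1)\to0$. Consequently, w.h.p.\ there is no collision site on any path along which $d$ increases at each step and which ends at a tail.

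We join such paths by backward shortcuts. Divide the backward shortcuts that are not reentrant at random into three equally likely classes. Given the forward shortcuts, the classes and the reentrant shortcuts are independent Poisson processes. Put
\begin{gather*}
K=\tfrac16\ln\ln L,\quad \kappa=\lceil K/p\rceil,\quad t_0=\lfloor(L-2K)/2p\rfloor,\\
t_1=t_0+q,\quad t_2=t_0+2q,\quad t_3=t_0+\kappa .
\end{gather*}
The set $U=\{t_3<d\le t_3+q\}$ satisfies $N/|U|=O_P(1)$ by (IV). For large $M$ we have $t_2<t_3$ and $t_3+q+1<R$, so no shortcut used below is reentrant.

We first build a large set from which neuron $0$ can be reached. Assign one parent to each first spike after the stimulus, choosing the smallest label. This defines a tree. The \emph{branch} of $u\in U$ consists of its $\kappa$ ancestors with $t_0<d\le t_3$. Let $w(z)$ be the fraction of $U$ that descends from a neuron $z$ with $d(z)=t_0$. At most $2qJ_z$ neurons of $U$ descend from $z$, where $J_z$ counts $z$ and the seeds planted by it and its descendants within $\kappa+q$ steps. Conditionally on the past, $J_z$ obeys the bounds (\ref{mom}). Since $En(t_0)\le2Me^{-2K}$,
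\begin{equation}
Q=\sum_z w(z)^2=O_P(e^{4K}/M).\label{Q}
\end{equation}

W.h.p.\ $d(x)=x$ for $0\le x\le\kappa+1$, because only $O_P(e^{2K})$ seeds are planted in that time, each nearby with probability $O(K/M)$. Start from the arc $\{1,\dots,\kappa\}$ and reveal the class-one shortcuts that enter it from $U$. Whenever a tail has a new ancestor at $d=t_0$, add its branch, which is disjoint from the earlier ones, and treat that branch in the same way.

The arc and each branch receive a Poisson number of such shortcuts, with mean $p\kappa|U|/3N\to\infty$ and with tails uniform in $U$. By the Cauchy--Schwarz inequality, any $1/(4Q)$ ancestors have total weight at most $1/2$. Until more than that many are found, the exploration thus dominates a Poisson branching process of diverging mean, which survives w.h.p. By Eq.~(\ref{Q}) it finds w.h.p.\ at least $Me^{-5K}$ branches. Their neurons with $d\le t_1$ form a set $S$ with
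\begin{equation}
|S|\ge Ne^{-5K}.\label{S}
\end{equation}
From $S$ one reaches neuron $0$ by climbing the tree to a tail in $U$, jumping to an earlier branch, and so on, and finally descending the initial arc. This path avoids collision sites.

We next connect most early neurons to $S$. Call a front \emph{free} if at time $t_2$ it lies in the arc of no other seed. A free front is the first to reach each site it visits up to $t_2$, and distinct free fronts moving to the right visit distinct sites. By the proof of (IV), the event $\mathcal A=\{F(t_2)\le e^{-K},\ H(t_2)\le e^{-K}\}$ holds w.h.p. Given the history before its seed is placed, any front satisfies
\begin{equation}
P(\text{not free, and }\mathcal A)\le2e^{-K}.\label{free}
\end{equation}
Indeed, its final position is uniform and independent of the other seeds planted no later, whose arcs cover a fraction at most $e^{-K}$ on $\mathcal A$. For the stimulus there are no such seeds. Later seeds cover that position with conditional probabilities at most $h_s$, and these sum to at most $e^{-K}$ on $\mathcal A$.

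Fix $s\le s_2$ and a front launched by time $s$. In the next $\lceil(\ln L)/p\rceil$ steps, which end before $t_0$, it meets tails at Poisson rate $p$ for as long as it arrives first. Each of these shortcuts launches a front to the right. Apply Eq.~(\ref{free}) to the original front and, with Markov's inequality, to the new ones. Except on a part of $\mathcal A$ of probability $o(1)$, the original front and at least $\frac12\ln L$ new ones are free.

These new fronts visit at least $\frac12q\ln L$ neurons with $t_1<d\le t_2$. When Eq.~(\ref{S}) holds, the number of class-two shortcuts from those neurons into $S$ is Poisson with mean at least $\frac16e^{-5K}\ln L=\frac16e^K\to\infty$. Any one of them completes a path to neuron $0$ from the position of the original front at time $s$.

On average at most $2e^{2ps}$ fronts are launched by time $s$. Hence, on a single event that holds w.h.p., the expected number of neurons with $d=s$ that lack such a path is $o(e^{2ps})$, uniformly in $s\le s_2$. By Eq.~(\ref{one}) these neurons contribute $o_P(1)$ to $\Lambda$, as do all neurons with $d>s_2$. The reentrant shortcuts are conditionally independent of the construction, so w.h.p.\ none of them ends at such a neuron. This proves (V).

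To return to exactly $M$ shortcuts, we condition on their total number, an event of probability of order $M^{-1/2}$. Given the $M_f$ forward shortcuts, the number of backward ones is Poisson with a mean $\mu\ge M/2$. It takes any specified value with probability $O(M^{-1/2})$. The conditioning therefore multiplies the probability of any event about the forward shortcuts by at most a constant. Both Eq.~(\ref{lim}) and the law of large numbers $(M-M_f)/\mu\to1$ remain valid. The conditional probability of no reentrant shortcut is now $(1-\Lambda/\mu)^{M-M_f}$, with the same limit as before.

The same argument transfers (V), because its proof does not use the third class, whose mean is at least $M/12$ when $\Lambda\le M/4$. Statements (II), (III) and (V) now give the result for finite $c$. The cases $c=\pm\infty$ follow because the set of reentrant shortcuts shrinks as $R$ increases, while the collision sites do not depend on $R$.

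Since only (A) and (B) were used, the result extends to other neuron models. Riecke et al.\ \cite{RRMS} considered neurons that ignore all input for a time $T_r$ after a spike. Let $T_R=\tau_m\ln[I/(I+g-1)]$. For $2\tau_D<T_r<T_R$, both (A) and the regular form of (B) hold with $R=\lceil T_R/\tau_D\rceil$. The full result then applies with no arithmetic condition on the delay. In particular, the limiting failure curve does not depend on $T_r$ in this range, as they observed numerically.

For the Greenberg--Hastings automaton \cite{GH}, in which any input fires a unit at lag at least $R$ and none does earlier, separation is unnecessary. Statement (I) holds by definition, and collision sites do not block. The proofs of (II) and (III) show that activity persists exactly when there is a reentrant shortcut. The same scaling function therefore holds whenever $M\to\infty$ and $p\le L^{-10}$.

In conclusion, the failure transition of the dilute network is governed by an extreme-value law for the lags across its shortcuts, and it occurs at half the mean-field density. For regular delays, or with a refractory period, almost every realization either stops after one wave or remains active forever. Two cases remain open. For the other delays we have proved Eqs.~(\ref{fail}) and (\ref{again}), but have not excluded a later failure. At higher densities, including those simulated in Refs.~\cite{RRS,RRMS}, some neurons receive several shortcuts and statement (I) can fail. The long chaotic transients reported there lie outside the present analysis.

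\end{document}
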